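\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,bm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{\textbf{Incentivizing Knowledge Transfers: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuang, Liu, and Wei characterize the unique profit-maximizing relational contract under which a principal pays an expert to train a novice. We give a short proof of their theorem. In any self-enforcing contract, the expert's continuation value plus the discount factor times the principal's can never fall, so it is bounded by its long-run level. This bound caps the principal's profit, and exactly one contract reaches the cap. The proof needs no separate existence result, no perturbation of contracts, and no auxiliary optimization problem. It also yields the Pareto frontier, and it dispenses with the assumption that training raises bilateral surplus.
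\end{abstract}

\newpage

\begin{center}
\textit{``One hand passes the money, the other the goods.''} --- a Chinese saying.
\end{center}

\section{Introduction}

Knowledge cannot be taken back once it is taught. A firm that wants a senior employee to train a potential rival therefore has trouble paying for the service. If it pays first, the employee may keep the money and teach nothing; if he teaches first, the firm may keep the money instead. When courts cannot help, the exchange has to be broken into steps, each secured by the prospect of those that remain.

\citet*{KLW} (hereafter ``KLW'') find the best way to do so. In their model, a principal (she) pays an expert (he) to raise a novice's knowledge, which benefits her and hurts him. Their main theorem says that the profit-maximizing contract is unique. Unless it involves no training at all, it opens with a transfer of knowledge for which nothing is paid in advance, continues with further transfers forever, and reimburses the expert for each transfer one period later. KLW prove this by establishing that an optimum exists, improving on any contract that has a slack incentive constraint, and then optimizing over the solutions of a difference equation. Can optimality be read directly from the incentive constraints?

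We show that it can (Theorem~\ref{thm:main}). Let $\Pi_t$ and $W_t$ be the continuation values of the principal and the expert, $p_t$ the payment, and $\delta$ the discount factor. The two incentive constraints of period $t$ say exactly that
\[
W_t-W_{t+1}\ \le\ p_t\ \le\ \delta(\Pi_{t+1}-\Pi_t).
\]
Hence $\delta\Pi_t+W_t$ is nondecreasing in \emph{every} self-enforcing contract (Lemma~\ref{lem:mono}). Since knowledge converges, this index has a ceiling, which is found by maximizing a function of one variable (Lemma~\ref{lem:ceiling}). The principal does best by placing the index at its ceiling in period $1$. It then has no room to move, so all later constraints bind and the contract is determined.

The same two lemmas show that the optimal contract trains the novice at least as fast as any other self-enforcing contract, and they identify all Pareto-efficient contracts (Theorem~\ref{thm:pareto}).

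\medskip

\noindent\textbf{Related Literature.}
This paper uses two standard tools from the study of self-enforcing agreements. One is to support a path of play by the worst available punishment \citep{Abreu}. The other is to combine the parties' incentive constraints so that payments cancel \citep{MM,Levin}. Relational contracts for training are studied by \citet{GR}, in a model where the expert contracts directly with the novice.

The argument also has relatives in the literature on gradualism. \citet{SL} analyze unenforced exchange by keeping cumulative payments between two bounds, one for each party. \citet{LT} describe efficient paths of irreversible cooperation through binding constraints and a difference equation. \citet{PS} sustain investment through shrinking installments that are repaid one by one, and \citet{Matthews} derives restrictions on the limits of equilibrium paths when actions can only increase.

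The closest work is KLW, whose proof is the only earlier one known to us. The model, both characterizations, and the recursion that generates the optimal contract are theirs. Our treatment of implementability, of the limit of that recursion, and of the induction that ranks knowledge sequences also follows theirs, although everything we use is proved here. Our contribution is the monotone index and the resulting proof of optimality and uniqueness, which works under weaker assumptions. Section~\ref{sec:discussion} compares the two proofs.

\section{Model}\label{sec:model}

\subsection{Players, Actions, and Payoffs}

We work in KLW's baseline model. Periods are $t=0,1,\ldots$, and both parties discount by $\delta\in(0,1)$. Period $t$ opens with the novice's knowledge $s_t\in[0,1]$ publicly known, where $s_0=0$. The principal moves first and pays $p_t\ge0$. Having seen the payment, the expert picks $s_{t+1}\in[s_t,1]$. The principal earns $\pi(s_t)-p_t$ in that period, and the expert earns $w(s_t)+p_t$. The novice takes no action.

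\begin{assumption}\label{ass}
The functions $\pi,w:[0,1]\to\mathbb{R}$ are continuous, with $\pi$ strictly increasing and $w$ strictly decreasing.
\end{assumption}

\begin{remark}
KLW further require the bilateral surplus $G\equiv\pi+w$ and the novice's own payoff to be strictly increasing. We use neither condition.
\end{remark}

A \textbf{contract} is a pair of sequences $(\bm s,\bm p)=(s_t,p_t)_{t\ge0}$ with $s_0=0$. Its continuation values are
\[
\Pi_t=\sum_{k=0}^{\infty}\delta^{k}[\pi(s_{t+k})-p_{t+k}],
\qquad
W_t=\sum_{k=0}^{\infty}\delta^{k}[w(s_{t+k})+p_{t+k}].
\]

\subsection{Implementable Contracts}

\paragraph{Feasibility.} Call a contract \textbf{feasible} if $s_t\le s_{t+1}\le1$ and $p_t\ge0$ for all $t\ge0$.

\paragraph{Incentive Compatibility.} Call a feasible contract \textbf{implementable} if it is the path of a subgame perfect equilibrium. Either party can stop cooperating for good, which suggests the constraints
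\begin{align}
(1-\delta)\Pi_t&\ge\pi(s_t),\quad\forall t\ge0,\tag{P-IC}\label{PIC}\\
(1-\delta)W_{t+1}&\ge w(s_t),\quad\forall t\ge0.\tag{E-IC}\label{EIC}
\end{align}

\begin{lemma}\label{lem:IC}
A feasible contract is implementable exactly when \eqref{PIC} and \eqref{EIC} hold.
\end{lemma}

The proof is the usual trigger-strategy argument and appears in the Appendix. Because $\pi$ is bounded, \eqref{PIC} at $t=0$ implies $\sum_t\delta^tp_t<\infty$. All continuation values of an implementable contract are therefore finite.

\subsection{Principal's Problem}

An \textbf{optimal contract} maximizes $\Pi_0$ among implementable contracts; we do not presume that one exists. The \textbf{trivial contract} has $s_t=p_t=0$ throughout. An implementable contract is \textbf{tight} if \eqref{PIC} binds at all $t\ge1$ and \eqref{EIC} binds at all $t\ge0$.

\section{Optimal Contracts}\label{sec:optimal}

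We begin with two properties shared by all implementable contracts. Both concern the index
\[
J_t\equiv\delta\Pi_t+W_t.
\]

\subsection{Necessary Conditions}

\begin{lemma}[Monotonicity]\label{lem:mono}
In an implementable contract, $J_t\le J_{t+1}$ for all $t\ge0$. Equality holds at $t$ if and only if \eqref{PIC} and \eqref{EIC} both bind at $t$.
\end{lemma}

To prove this, substitute the identities $w(s_t)=W_t-\delta W_{t+1}-p_t$ and $\pi(s_t)=\Pi_t-\delta\Pi_{t+1}+p_t$ into \eqref{EIC} and \eqref{PIC}. The constraints become, respectively, the left and right halves of
\begin{equation}\label{eq:sandwich}
W_t-W_{t+1}\ \le\ p_t\ \le\ \delta(\Pi_{t+1}-\Pi_t).
\end{equation}
The right end minus the left end is $J_{t+1}-J_t$, which gives the lemma.

In words, a payment must cover the fall in the expert's value and cannot exceed the discounted rise in the principal's. Her value carries the weight $\delta$ because she waits one period for the training that her payment buys.

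\bigskip

Next, define
\[
m\equiv\max_{s\in[0,1]}\ [\delta\pi(s)+w(s)].
\]

\begin{lemma}[Ceiling]\label{lem:ceiling}
In an implementable contract, $J_t\le\frac{m}{1-\delta}$ for all $t\ge0$.
\end{lemma}

Indeed, payments cancel in $\Pi_t+W_t$, so \eqref{PIC} gives
\[
J_t=(\Pi_t+W_t)-(1-\delta)\Pi_t\ \le\ \sum_{k=0}^{\infty}\delta^kG(s_{t+k})-\pi(s_t).
\]
The sequence $s_t$ is nondecreasing and bounded, so it has a limit $\bar s$. By continuity, as $t\to\infty$ the right side tends to
\[
\frac{G(\bar s)}{1-\delta}-\pi(\bar s)=\frac{\delta\pi(\bar s)+w(\bar s)}{1-\delta}\ \le\ \frac{m}{1-\delta}.
\]
Since $J_t$ is nondecreasing, this bound on its limit applies to every term, and the lemma is proved.

\subsection{Characterization}

Adding $\delta$ times \eqref{PIC} at $t+1$ to \eqref{EIC} at $t$ and applying Lemma~\ref{lem:ceiling}, we see that every implementable contract satisfies
\begin{equation}\label{eq:speed}
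\delta\pi(s_{t+1})+w(s_t)\ \le\ (1-\delta)J_{t+1}\ \le\ m,\quad\forall t\ge0.
\end{equation}
This limits how far knowledge can advance in one period. The natural candidate always advances as far as \eqref{eq:speed} allows:
\begin{equation}\label{eq:R}
s_0=0,\qquad \delta\pi(s_{t+1})+w(s_t)=m,\quad\forall t\ge0.\tag{R}
\end{equation}
Let $\bar s^*$ denote the smallest maximizer of $\delta\pi+w$ on $[0,1]$. The following is KLW's Theorem~1, with a larger comparison class in part \textit{ii)}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, exactly one contract $(\bm s^*,\bm p^*)$ is optimal. It is tight, and $\bm s^*$ is the unique solution of \eqref{eq:R}. When $\bar s^*=0$, it is the trivial contract. When $\bar s^*>0$:
\begin{enumerate}
\item[i)] \textbf{Training never pauses:} $\bm s^*$ is strictly increasing;
\item[ii)] \textbf{Training is as fast as possible:} every implementable contract, and in particular every tight one, has $s_t\le s_t^*$ for all $t$; moreover,
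\[
s_1^*=\pi^{-1}\!\left(\frac{m-w(0)}{\delta}\right)
\qquad\text{and}\qquad
\lim_{t\to\infty}s_t^*=\bar s^*;
\]
\item[iii)] \textbf{Nothing is paid in advance:} $p_0^*=0$;
\item[iv)] \textbf{Each loss is reimbursed as soon as it is observed:} $p_t^*=\frac{w(s_{t-1}^*)-w(s_t^*)}{1-\delta}$ for $t\ge1$.
\end{enumerate}
\end{theorem}

The proof, given in the Appendix, rests on writing the principal's profit as
\[
\Pi_0=\pi(0)-p_0+J_1-W_1.
\]
She wants $p_0$ and $W_1$ low and $J_1$ high. These three terms are bounded by feasibility, \eqref{EIC}, and Lemma~\ref{lem:ceiling}, and the candidate meets all three bounds at once. Any other optimal contract would have to meet them too. Its index would then be constant from period $1$ on, and Lemma~\ref{lem:mono} would force it to coincide with the candidate.

\subsection{Pareto Efficiency}

An implementable contract is \textbf{Pareto-efficient} if no implementable contract raises one of $\Pi_0$ and $W_0$ without lowering the other. KLW's Theorem~2 also holds without monotonicity of $G$.

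\begin{theorem}\label{thm:pareto}
Under Assumption~\ref{ass}, the Pareto-efficient contracts are exactly those obtained from $(\bm s^*,\bm p^*)$ by resetting the initial payment to some $q\in[0,\bar q]$, where $\bar q\equiv\frac{\delta[\pi(s_1^*)-\pi(0)]}{1-\delta}$.
\end{theorem}

The reason is that the joint value $\Pi_0+W_0$, like profit, rises with $J_1$ and falls with $W_1$. The same continuation therefore maximizes both, and the initial payment only divides the proceeds.

\section{Discussion}\label{sec:discussion}

We compare the proof above with KLW's, using the numbering of their January 2026 version.

\subsection{Existence and Binding Constraints}

KLW obtain an optimum from compactness in the product topology (their Lemma~2). They then show that training never ends (Claim~1) and that the optimum is tight (Claim~2). The latter step is the core of their proof. It reschedules the payments, raises knowledge on a block of dates, and rechecks the constraints before, within, and after the block. Their Lemmas~3--5 then reduce the problem to maximizing $s_1$ subject to a second-order difference equation.

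Lemmas~\ref{lem:mono} and~\ref{lem:ceiling} replace this whole chain. An optimum exists because an explicit contract attains an upper bound, and tightness is the case of equality in that bound. KLW use the monotonicity of $G$ to show that their perturbation is implementable and profitable. With no perturbation to make, the assumption drops out.

\subsection{Uniform Dominance}

KLW's Theorem~1 compares $\bm s^*$ with the knowledge sequences of tight contracts. They extend the comparison to all implementable contracts in their Lemma~6, by repeating the perturbation, possibly infinitely often, and passing to a limit. Here the general comparison is a one-line induction, because \eqref{eq:speed} holds whether or not any constraint binds.

\section{Concluding Remarks}

KLW's characterization follows from the fact that $\delta\Pi_t+W_t$ cannot fall. This also explains why long-run knowledge maximizes $\delta\pi+w$ rather than bilateral surplus: that function sets the ceiling on the index, and with it the most that the parties can credibly promise at the start. We have treated only the baseline model; KLW's extensions to retirement, direct training costs, and alternative timing are outside the scope of this paper.

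\newpage
\appendix
\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{Proofs}

Lemmas~\ref{lem:mono} and~\ref{lem:ceiling} were proved in full in Section~\ref{sec:optimal}.

\begin{proof}[Proof of Lemma~\ref{lem:IC}]
By paying nothing from period $t$ on, the principal secures at least $\frac{\pi(s_t)}{1-\delta}$, since knowledge cannot fall. By not training from period $t$ on, the expert keeps his period-$t$ payoff and secures at least $\frac{w(s_t)}{1-\delta}$ from $t+1$ on, since payments are nonnegative. Both constraints are thus necessary.

Conversely, let the parties follow the contract until someone deviates, and neither pay nor train afterwards. After a deviation, paying or training can only hurt the party who does it, so this continuation is an equilibrium. If the principal is the first to deviate, in period $t$, knowledge stays at $s_t$ and she gets at most $\frac{\pi(s_t)}{1-\delta}$. If the expert is, his period-$t$ payoff is unchanged and he is never paid again, so he gets at most $\frac{w(s_t)}{1-\delta}$ from $t+1$ on. By \eqref{PIC} and \eqref{EIC}, neither gains.
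\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct the contract, show that it alone is optimal, and compare its knowledge sequence with the others.

\medskip
\noindent\textbf{Step 1: Construction.}
Because $\pi$ is strictly increasing, \eqref{eq:R} has at most one solution $\bm s^*$. If $\bar s^*=0$, the zero sequence solves it. If $\bar s^*>0$, suppose that $s_t^*<\bar s^*$, as is true at $t=0$. Since $\bar s^*$ is the smallest maximizer and $w$ is strictly decreasing,
\[
\delta\pi(s_t^*)+w(s_t^*)\ <\ m\ <\ \delta\pi(\bar s^*)+w(s_t^*).
\]
The intermediate value theorem gives $s_{t+1}^*\in(s_t^*,\bar s^*)$ satisfying \eqref{eq:R}. Thus $\bm s^*$ exists and increases strictly to a limit no greater than $\bar s^*$. By \eqref{eq:R} this limit maximizes $\delta\pi+w$, so it equals $\bar s^*$. The formula for $s_1^*$ is \eqref{eq:R} at $t=0$.

In either case, define $\bm p^*$ by \textit{iii)} and \textit{iv)}. The resulting contract is feasible, and it is trivial if $\bar s^*=0$. For $t\ge1$, \eqref{eq:R} gives
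\[
(1-\delta)p_t^*=w(s_{t-1}^*)-w(s_t^*)=\delta[\pi(s_{t+1}^*)-\pi(s_t^*)],
\]
so the stage payoffs are
\[
w(s_t^*)+p_t^*=\frac{w(s_{t-1}^*)-\delta w(s_t^*)}{1-\delta},
\qquad
\pi(s_t^*)-p_t^*=\frac{\pi(s_t^*)-\delta\pi(s_{t+1}^*)}{1-\delta}.
\]
Their discounted sums telescope to $W_t^*=\frac{w(s_{t-1}^*)}{1-\delta}$ and $\Pi_t^*=\frac{\pi(s_t^*)}{1-\delta}$ for $t\ge1$. Also, $\Pi_0^*=\pi(0)+\frac{\delta\pi(s_1^*)}{1-\delta}\ge\frac{\pi(0)}{1-\delta}$. The contract is therefore implementable and tight.

\medskip
\noindent\textbf{Step 2: Optimality and uniqueness.}
In any implementable contract, $p_0\ge0$, $W_1\ge\frac{w(0)}{1-\delta}$ by \eqref{EIC}, and $J_1\le\frac{m}{1-\delta}$ by Lemma~\ref{lem:ceiling}. Hence
\[
\Pi_0=\pi(0)-p_0+J_1-W_1\ \le\ \pi(0)+\frac{m-w(0)}{1-\delta}=\Pi_0^*.
\]
So $(\bm s^*,\bm p^*)$ is optimal, and every optimal contract has $p_0=0$ and
\begin{equation}\label{eq:equality}
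W_1=\frac{w(0)}{1-\delta},\qquad J_1=\frac{m}{1-\delta}.
\end{equation}
Now take any implementable contract satisfying \eqref{eq:equality}. By Lemmas~\ref{lem:mono} and~\ref{lem:ceiling}, $J_t=\frac{m}{1-\delta}$ for all $t\ge1$, and so both constraints bind at every $t\ge1$. Since \eqref{EIC} also binds at $t=0$, both inequalities in \eqref{eq:speed} are equalities for all $t\ge0$. Thus $\bm s$ solves \eqref{eq:R}, and $\bm s=\bm s^*$. Equality in \eqref{eq:sandwich} then gives
\[
p_t=W_t-W_{t+1}=\frac{w(s_{t-1}^*)-w(s_t^*)}{1-\delta}=p_t^*,\quad\forall t\ge1.
\]

\medskip
\noindent\textbf{Step 3: Dominance.}
Every implementable contract has $s_0=s_0^*$. If $s_t\le s_t^*$, then \eqref{eq:speed} gives
\[
\delta\pi(s_{t+1})\ \le\ m-w(s_t)\ \le\ m-w(s_t^*)=\delta\pi(s_{t+1}^*),
\]
so $s_{t+1}\le s_{t+1}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pareto}]
Let $C_q$ be the contract $(\bm s^*,\bm p^*)$ with its initial payment reset to $q\ge0$. Its profit is $\Pi_0^*-q$, and the only constraint affected is \eqref{PIC} at $t=0$. So $C_q$ is implementable exactly when $q\le\Pi_0^*-\frac{\pi(0)}{1-\delta}=\bar q$.

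By Lemma~\ref{lem:ceiling} and \eqref{EIC}, every implementable contract has
\[
\Pi_0+W_0=G(0)+J_1-(1-\delta)W_1\ \le\ \pi(0)+\frac{m}{1-\delta},
\]
with equality exactly when \eqref{eq:equality} holds. By Step~2 above, the implementable contracts satisfying \eqref{eq:equality} are precisely the $C_q$ with $q\in[0,\bar q]$. These maximize the joint value, so they are Pareto-efficient. Any other implementable contract has a smaller joint value and a profit $\Pi_0\in\big[\frac{\pi(0)}{1-\delta},\Pi_0^*\big]$. Then $q=\Pi_0^*-\Pi_0$ lies in $[0,\bar q]$, and $C_q$ gives the principal the same profit and the expert strictly more.
\end{proof}

\end{document}
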